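\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divergence}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\gh}{\nabla_{\!H}}

\begin{document}

\title[Boundary phase transitions in Stein manifolds]{A short proof of $\Gamma$-convergence for boundary phase transitions in Stein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the contact boundary of a sublevel set $\Omega$ in a Stein manifold. Cinti, Franchi and Gonz\'alez proved that a sub-Riemannian Dirichlet energy in $\Omega$, coupled with a double well potential on $M$, $\Gamma$-converges to a multiple of the intrinsic perimeter of $M$. We give a short proof of their theorem.

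Compactness and the sharp lower bound come from one pointwise identity of Modica--Mortola type. The upper bound comes from an explicit family of competitors, whose average energy is an elementary integral. No fine property of sets of finite perimeter or of the Carnot--Carath\'eodory distance is needed, and the Euclidean theorem is not used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

A regular sublevel set in a Stein manifold is bounded by a contact manifold, which carries its own notion of perimeter. Cinti, Franchi and Gonz\'alez \cite{CFG} obtained this perimeter as a variational limit of energies defined in the enclosed domain. The purpose of this note is to prove their result by a direct computation.

We first describe the setting, leaving the details to Section \ref{geometry}. Let $\Sigma$ be a Stein manifold of complex dimension $N=n+1\ge2$, with exhausting $J$-convex function $\phi$ and symplectic form $\omega$. Let $\Omega=\{\phi<c\}$, where $c$ is a regular value. As in \cite{CFG}, we take $M=\partial\Omega$ connected. We denote its contact form by $\theta$, and we use the volume elements
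$$
dy=\tfrac1N\,\omega^N\ \text{ in }\Omega,\qquad dv_\theta=\theta\wedge(d\theta)^n\ \text{ on }M.
$$
Let $V:\R\to\R$ be continuous, with
\begin{equation}\label{V}
V(0)=V(1)=0,\qquad V>0\ \text{ elsewhere},\qquad \liminf_{|t|\to\infty}V(t)>0 .
\end{equation}
For $u\in W^{1,2}(\Omega)$, with Riemannian gradient $Du$ and trace $\Tr u$ on $M$, put
\begin{equation}\label{Feps}
F_\eps(u):=\eps\int_\Omega f(y,Du)\,dy+\lambda_\eps\int_M V(\Tr u)\,dv_\theta .
\end{equation}
Here $f$ behaves near $M$ like a sub-Riemannian Dirichlet integrand (hypotheses H1 and H2 below), and
\begin{equation}\label{lambda}
\lim_{\eps\to0}\eps\log\lambda_\eps=\kappa\in(0,\infty).
\end{equation}
If $v\in BV_\theta(M,\{0,1\})$, let $\|S_v\|_\theta$ be the intrinsic perimeter of $\{v=1\}$ (Definition \ref{BV}), and put
$$
F(v):=\mathbf c\,\|S_v\|_\theta,\qquad \mathbf c:=\kappa/\pi .
$$
For all other $v\in L^1(M)$, put $F(v):=+\infty$. We shall prove the following statement, which is Theorem 1.1 of \cite{CFG}.

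\begin{theorem}\label{main}
Under the above assumptions, the following hold as $\eps\to0$.
\begin{itemize}
\item[i)] Compactness: if a sequence $\{u_\eps\}\subset W^{1,2}(\Omega)$ has bounded energies $F_\eps(u_\eps)$, then $\{\Tr u_\eps\}$ is pre-compact in $L^1(M)$, and its cluster points lie in $BV_\theta(M,\{0,1\})$.
\item[ii)] Lower bound: if $v\in BV_\theta(M,\{0,1\})$, $u_\eps\in W^{1,2}(\Omega)$ and $\Tr u_\eps\to v$ in $L^1(M)$, then
$$\liminf_{\eps\to0}F_\eps(u_\eps)\ge F(v).$$
\item[iii)] Upper bound: each $v\in BV_\theta(M,\{0,1\})$ is the $L^1(M)$ limit of the traces of functions $u_\eps\in W^{1,2}(\Omega)$ with
$$\lim_{\eps\to0}F_\eps(u_\eps)=F(v).$$
\end{itemize}
\end{theorem}

\begin{remark}\label{conventions}
We have made explicit two conventions of \cite{CFG}.

(a) The regularity of $V$ and its behavior at infinity are not specified there, although the proof differentiates $V$ and truncates $u_\eps$. We need continuity only to bound $V$ from above on $[0,1]$, and away from zero on compact subsets of $\R\setminus\{0,1\}$. We need the condition at infinity only for i). These lower bounds are necessary: if $V(t_k)\to0$ while $t_k$ stays away from $\{0,1\}$, then the constants $u_{\eps_k}\equiv t_k$, with $\eps_k\to0$ slowly, violate i).

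(b) The value $\kappa/\pi$ is computed in \cite[Section 2.2]{CFG} from the formula $dy=e^{-Nz}dv_\theta\,dz$ near $M$. By \eqref{xi} below, this corresponds to $dy=\omega^N/N$; the factor $N$ is omitted there. If $dy$ is replaced by $\gamma\,dy$, the theorem holds with $\mathbf c=\gamma\kappa/\pi$, as one sees by applying it with $\lambda_\eps/\gamma$ in place of $\lambda_\eps$. This covers both $\omega^N$ and the Riemannian volume $\omega^N/N!$.
\end{remark}

Results of this kind go back to Modica and Mortola \cite{MM,Mo}, for a potential acting in the interior. Their theorem was extended to Carnot--Carath\'eodory spaces by Monti and Serra Cassano \cite{MSC}. Boundary potentials and the scaling \eqref{lambda} were treated in Euclidean domains by Alberti, Bouchitt\'e and Seppecher \cite{ABS2}, who reduced the problem by slicing to their one-dimensional theorem on the $H^{1/2}$ norm \cite{ABS1}. For related nonlocal energies see \cite{SV} and the recent paper \cite{BP}.

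The proof in \cite{CFG}, the only earlier proof of Theorem \ref{main} known to us, follows the scheme of \cite{ABS2}. Its lower bound combines the one-dimensional theorem with a sharp trace inequality, slicing in the Heisenberg group, a blow-up at the reduced boundary, and a differentiation theorem for centered Hausdorff measures. Its upper bound requires the Eikonal equation for the Carnot--Carath\'eodory distance and the equality of perimeter and Minkowski content. None of these tools appears below. Let us describe what replaces them.

In Section \ref{reduction} we write a neighborhood of $M$ as a cylinder with coordinates $(x,z)$, using the Liouville flow as in \cite{CFG}. In Section \ref{subriem} we recall the three basic facts on horizontal gradients that we need: the Meyers--Serrin theorem, which we quote, and the Rellich theorem and the Poincar\'e inequality, which are proved for completeness in the Appendix.

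Section \ref{lower} contains the main point. By completing two squares, we bound the energy from below by an average, with respect to the measure $dz/(z+\lambda_\eps^{-1})$, of the total variation of a function of $u$ on the parallel copies $M\times\{z\}$ of the boundary. The logarithm in \eqref{lambda} comes from the mass of this measure. We then select one good height $z<\eps^2$. At that height $u$ is close to its trace, so i) and ii) follow from compactness and lower semicontinuity for the total variation. In Section \ref{upper} we prove iii), by inserting a smooth approximation of $v$ into the profile for which both squares vanish.

Several ideas are borrowed. Completing a square to produce a total variation is the device of \cite{MM,Mo}. The profile is the Peierls--Nabarro layer (see \cite{To,CSM}), a translate of the angular function used in \cite{ABS2,CFG}. In the half-plane, our identity is the classical Weierstrass calibration associated with the translates of this layer; see \cite{CEF} for that theory, including its form for extension problems. The selection of one good scale, at which a $BV$ estimate holds, occurs in the work of Conti, Garroni and M\"uller on dislocations \cite{CGM}. Finally, the averaging in Section \ref{upper} is a variant of the usual choice of a good level set by the coarea formula.

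\section{Reduction to a model problem}\label{reduction}

\subsection{Geometric setting}\label{geometry}

The following notions are standard; see \cite[Chapter 2]{CE}. Let $J$ be the complex structure of $\Sigma$, and set
$$
\xi:=-d\phi\circ J,\qquad \omega:=d\xi,\qquad g(X,Y):=\omega(X,JY).
$$
The $J$-convexity of $\phi$ means that $g$ is a Riemannian metric. Since $\phi$ is exhausting, $\overline\Omega$ is compact. The Liouville field $X_0:=D\phi$ is normal to $M$, points outwards, and satisfies $\imath_{X_0}\omega=\xi$. Hence, by Cartan's formula,
\begin{equation}\label{liouville}
\xi(X_0)=0,\qquad \mathcal L_{X_0}\xi=\xi .
\end{equation}
The contact form $\theta$ is the restriction of $\xi$ to $TM$. For a function $h$ on $M$, the horizontal gradient $\gh h$ is the section of $\ker\theta$ such that $g(\gh h,X)=Xh$ for all $X\in\ker\theta$.

Near $M$, let $W_1,\dots,W_{2n}$ be a local orthonormal frame of $\ker\xi\cap X_0^\perp$, and put
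$$
\Lambda(y,p):=\sum_{j=1}^{2n}g(W_j,p)^2+g(X_0,p)^2,\qquad p\in T_y\Sigma .
$$
This does not depend on the frame. Note that $X_0,W_1,\dots,W_{2n}$ is a basis of $\ker\xi$, and that on $M$ the $W_j$ form an orthonormal basis of $\ker\theta$. As in \cite{CFG}, the function $f:T\Omega\to\R$ is smooth and satisfies:
\begin{itemize}
\item[H1.] $0\le f(y,p)\le C\,g(p,p)$ on $T\Omega$;
\item[H2.] for each small $\tau>0$, we have $(1-\tau)\Lambda\le f\le(1+\tau)\Lambda$ at all points of $\Omega$ close enough to $M$.
\end{itemize}

\subsection{Straightening the domain}

Let $\Phi(x,z)$ be the point reached from $x\in M$ by following $-X_0$ for time $z$. For small $\sigma_0>0$, the map $\Phi$ identifies $M\times[0,\sigma_0]$ with a neighborhood of $M$ in $\overline\Omega$, and we use this identification throughout. On the cylinder, $\gh$ acts in the variable $x$, with the metric of $M$. The model energy is
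$$
E_r(u):=\int_0^r\!\!\int_M\big(|\gh u|^2+(\partial_zu)^2\big)\,dv_\theta\,dz .
$$

\begin{proposition}\label{collar}
For every $\eta\in(0,1)$ there is $\sigma\in(0,\sigma_0/2)$ such that, for all $u\in W^{1,2}(\Omega)$,
$$
(1-\eta)E_\sigma(u)\le\int_{M\times(0,\sigma)}f(y,Du)\,dy\le(1+\eta)E_\sigma(u).
$$
\end{proposition}

\begin{proof}
Since $X_0=-\partial_z$, \eqref{liouville} gives
\begin{equation}\label{xi}
\xi=e^{-z}\theta,\qquad\text{and hence}\qquad \omega^N=Ne^{-Nz}\,dv_\theta\wedge dz .
\end{equation}
In particular $\ker\xi=\ker\theta\oplus\R\partial_z$ at every point of the cylinder. Thus $\Lambda(y,Du)$ and $|\gh u|^2+(\partial_zu)^2$ are positive definite quadratic forms in the same variable, namely the restriction of $du$ to $\ker\xi$. They depend continuously on the point and agree when $z=0$. As $M$ is compact, their ratio tends to $1$ uniformly as $z\to0$. We conclude by H2 and \eqref{xi}.
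\end{proof}

\section{Sub-Riemannian preliminaries}\label{subriem}

We write $\|\cdot\|_p$ for the norm of $L^p(M,dv_\theta)$ and $|A|$ for the measure of $A\subset M$. Divergences are taken with respect to $dv_\theta$.

\begin{definition}[see \cite{AGM}, Section 2.3]\label{BV}
The total variation of $v\in L^1(M)$ is
$$
\Var(v):=\sup\Big\{\int_Mv\,\divergence X\,dv_\theta\ :\ X\text{ a smooth section of }\ker\theta,\ |X|\le1\Big\}.
$$
We write $v\in BV_\theta(M)$ if it is finite. If moreover $v$ takes values in $\{0,1\}$, we write $v\in BV_\theta(M,\{0,1\})$ and $\|S_v\|_\theta:=\Var(v)$.
\end{definition}

By its definition, $\Var$ is lower semicontinuous in $L^1(M)$, and $\Var(h)=\|\gh h\|_1$ for $h\in W^{1,2}(M)$.

\begin{proposition}[Meyers--Serrin; \cite{AGM}, Theorem 2.4, see also \cite{FSSC,GN}]\label{MS}
If $v\in BV_\theta(M)$, there are $h_k\in C^\infty(M)$ such that $h_k\to v$ in $L^1(M)$ and $\|\gh h_k\|_1\to\Var(v)$.
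\end{proposition}

In \cite{AGM} this is proved, by mollification in charts, for any finite family of smooth vector fields. The form above corresponds to a family with $\sum_i(X_ih)^2=|\gh h|^2$, obtained by multiplying local orthonormal frames of $\ker\theta$ by cut-off functions whose squares add up to $1$.

The next result is also classical (see \cite{Je,GN}). It is needed only for part i) of the theorem, and a proof is given in the Appendix.

\begin{proposition}[Rellich and Poincar\'e]\label{RP}\
\begin{itemize}
\item[a)] Let $p\in\{1,2\}$. A subset of $W^{1,2}(M)$ on which $\|h\|_p+\|\gh h\|_p$ is bounded is pre-compact in $L^p(M)$.
\item[b)] If $h\in W^{1,2}(M)$ has mean value $\bar h$, then $\|h-\bar h\|_2\le C\|\gh h\|_2$.
\end{itemize}
\end{proposition}

\section{Compactness and liminf inequality}\label{lower}

\subsection{A pointwise identity}

Let
$$
G(t):=\int_0^t2\sin^2(\pi s)\,ds .
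$$
This function is increasing and $2$-Lipschitz, with $G(0)=0$ and $G(1)=1$.

\begin{lemma}\label{key}
If $r,\delta>0$ and $w\in W^{1,2}(M\times(0,r))$, then
$$
\frac1\pi\int_0^r\big\|\gh G(w(\cdot,z))\big\|_1\,\frac{dz}{z+\delta}
\le E_r(w)+\frac1{\pi^2\delta}\int_M\sin^2(\pi\Tr w)\,dv_\theta ,
$$
where the trace is taken at $z=0$.
\end{lemma}

\begin{proof}
Write $\rho=z+\delta$. Expanding the squares and using $\sin^4+\sin^2\cos^2=\sin^2$, we find, almost everywhere,
\begin{equation}\label{identity}
\begin{split}
0&\le\Big(|\gh w|-\frac{\sin^2\pi w}{\pi\rho}\Big)^2+\Big(\partial_zw-\frac{\sin\pi w\,\cos\pi w}{\pi\rho}\Big)^2\\
&=|\gh w|^2+(\partial_zw)^2-\frac{|\gh G(w)|}{\pi\rho}-\partial_z\Big(\frac{\sin^2\pi w}{\pi^2\rho}\Big).
\end{split}
\end{equation}
Integrate over $M\times(0,r)$. The last term gives the stated integral at $z=0$, and a nonpositive contribution at $z=r$.
\end{proof}

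\begin{remark}
If $x$ is a real variable and $\gh=\partial_x$, both squares in \eqref{identity} vanish for $w=\frac12+\frac1\pi\arctan\frac{x-t}{z+\delta}$, for every $t\in\R$. This suggests the construction of Section \ref{upper}.
\end{remark}

\subsection{Choice of a good height}

To compare $V$ with $\sin^2$ we cut off the wells. For $0<\eta<1/2$, let
$$
T_\eta(t):=\min\Big\{1,\max\Big\{0,\frac{t-\eta}{1-2\eta}\Big\}\Big\},\qquad G_\eta:=G\circ T_\eta .
$$
Both functions are Lipschitz and fix $0$ and $1$, and $T_\eta$ has Lipschitz constant $(1-2\eta)^{-1}$. Since $\sin(\pi T_\eta)$ vanishes outside $[\eta,1-\eta]$,
\begin{equation}\label{Vsin}
V\ge m_\eta\sin^2(\pi T_\eta)\quad\text{on }\R,\qquad\text{where } m_\eta:=\min_{[\eta,1-\eta]}V>0 .
\end{equation}

\begin{proposition}\label{height}
Let $F_\eps(u_\eps)$ be bounded and fix $\eta\in(0,1/2)$. For small $\eps$ there are $h_\eps\in W^{1,2}(M)$, with $0\le h_\eps\le1$, such that
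\begin{gather}
F_\eps(u_\eps)\ge(1-2\eta)^3\,(\mathbf c+o(1))\,\|\gh h_\eps\|_1,\label{h1}\\
\|h_\eps-G_\eta(\Tr u_\eps)\|_2\to0 .\label{h2}
\end{gather}
\end{proposition}

\begin{proof}
Put $w=T_\eta(u_\eps)$, $r=\eps^2$ and $\delta=1/\lambda_\eps$. Take $\sigma$ from Proposition \ref{collar}. As soon as $r\le\sigma$ and $\eps\le m_\eta$, that proposition, the inequality $f\ge0$ and \eqref{Vsin} give
\begin{equation}\label{compare}
F_\eps(u_\eps)\ge(1-2\eta)^3\,\eps\,\Big(E_r(w)+\frac1{\pi^2\delta}\int_M\sin^2(\pi\Tr w)\,dv_\theta\Big).
\end{equation}
In particular $E_r(w)\le C/\eps$. For almost every $z\in(0,r)$ we have $w(\cdot,z)\in W^{1,2}(M)$ and, by the Cauchy--Schwarz inequality,
\begin{equation}\label{close}
\|w(\cdot,z)-\Tr w\|_2^2\le r\,E_r(w)\le C\eps .
\end{equation}
Among these heights, choose $z_\eps$ at which $\|\gh G(w(\cdot,z))\|_1$ does not exceed its mean on $(0,r)$ with respect to $dz/(z+\delta)$. Let $h_\eps:=G(w(\cdot,z_\eps))$. Then \eqref{h2} follows from \eqref{close}. By \eqref{compare} and Lemma \ref{key},
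$$
F_\eps(u_\eps)\ge(1-2\eta)^3\,\frac\eps\pi\log(1+\eps^2\lambda_\eps)\,\|\gh h_\eps\|_1 .
$$
This is \eqref{h1}, because $\eps\log(1+\eps^2\lambda_\eps)\to\kappa$ by \eqref{lambda}.
\end{proof}

\subsection{Proof of Theorem \ref{main}, ii)}\label{liminf}

Suppose that $\Tr u_\eps\to v$ in $L^1(M)$, where $v$ is any measurable function with values in $\{0,1\}$. We may assume that the lower limit of $F_\eps(u_\eps)$ is finite and, passing to a subsequence, that it is a limit. By \eqref{h2}, $h_\eps\to G_\eta(v)=v$ in $L^1(M)$. Hence \eqref{h1} and lower semicontinuity give
$$
\liminf_{\eps\to0}F_\eps(u_\eps)\ge(1-2\eta)^3\,\mathbf c\,\Var(v).
$$
Letting $\eta\to0$ proves ii). The argument also shows that $v\in BV_\theta(M,\{0,1\})$ whenever the lower limit is finite.\qed

\subsection{Proof of Theorem \ref{main}, i)}

Let $F_\eps(u_\eps)$ be bounded. Write $v_\eps=\Tr u_\eps$ and $d(t)=\dist(t,\{0,1\})$. Fix $\eta=1/4$ and the corresponding $\sigma$.

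\smallskip
\emph{Step 1: $d(v_\eps)\to0$ in $L^1(M)$.} By \eqref{V}, for every $\alpha>0$,
\begin{equation}\label{measure}
|\{d(v_\eps)\ge\alpha\}|\le C_\alpha/\lambda_\eps .
\end{equation}
As $V$ need not grow at infinity, we also need a rough bound on $v_\eps$. Since $E_\sigma(u_\eps)\le C/\eps$, the average $k_\eps:=\sigma^{-1}\int_0^\sigma u_\eps(\cdot,z)\,dz$ satisfies
$$
\|v_\eps-k_\eps\|_2+\|\gh k_\eps\|_2\le C\eps^{-1/2}.
$$
Proposition \ref{RP} b) then gives $\|v_\eps-\bar k_\eps\|_2\le C\eps^{-1/2}$. For small $\eps$, \eqref{measure} shows that $|v_\eps|\le2$ on at least half of $M$. Hence $|\bar k_\eps|\le C\eps^{-1/2}$, and so $\|v_\eps\|_2\le C\eps^{-1/2}$. Now $d(t)\le|t|$, so \eqref{measure} and the Cauchy--Schwarz inequality yield
$$
\|d(v_\eps)\|_1\le\alpha|M|+C'_\alpha(\eps\lambda_\eps)^{-1/2}.
$$
The claim follows, since $\eps\lambda_\eps\to\infty$ and $\alpha$ is arbitrary.

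\smallskip
\emph{Step 2: Conclusion.} The Lipschitz function $G_\eta(t)-t$ vanishes at $0$ and $1$, so $|G_\eta(t)-t|\le C\,d(t)$. By Step 1 and \eqref{h2}, $\|h_\eps-v_\eps\|_1\to0$. The sequence $\{h_\eps\}$ is pre-compact in $L^1(M)$ by \eqref{h1} and Proposition \ref{RP} a), and therefore so is $\{v_\eps\}$. Each cluster point takes values in $\{0,1\}$ by Step 1, and belongs to $BV_\theta(M,\{0,1\})$ by Section \ref{liminf}.\qed

\section{Proof of the limsup inequality}\label{upper}

It remains to prove iii). Fix $v\in BV_\theta(M,\{0,1\})$ and $\eta\in(0,1/2)$, and take $\sigma$ from Proposition \ref{collar}. In this section $\eps$ is small, and constants may depend on everything except $\eps$ and the parameter $t$ introduced below.

\smallskip
\emph{Step 1: A family of competitors.} By Proposition \ref{MS}, there are $h,a\in C^\infty(M)$ such that
\begin{equation}\label{ha}
\|h-v\|_1\le\eta^2,\qquad a>|\gh h|,\qquad \int_Ma\,dv_\theta\le\|S_v\|_\theta+\eta .
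\end{equation}
Indeed, we can take $a=(|\gh h|^2+\beta)^{1/2}$ with $\beta>0$ small. Put $\delta=\eps/\lambda_\eps$ and $\rho=z+\delta$. For $t\in\R$ define
$$
w^t(x,z):=\frac12+\frac1\pi\arctan s,\qquad s:=\frac{h(x)-t}{a(x)\,\rho}.
$$
Let $\zeta(z)$ be a smooth function equal to $1$ for $z\le\sigma$ and to $0$ for $z\ge2\sigma$. Then
$$
u^t:=\zeta\,T_\eta(w^t),
$$
extended by zero, is Lipschitz on $\overline\Omega$.

\smallskip
\emph{Step 2: The Dirichlet term.} We have
$$
\gh w^t=\frac{1}{\pi(1+s^2)}\Big(\frac{\gh h}{a\rho}-s\,\frac{\gh a}{a}\Big),\qquad
\partial_zw^t=-\frac{s}{\pi(1+s^2)\rho}.
$$
Fix $(x,z)$ and integrate the squares in $t$, using $|dt|=a\rho\,|ds|$. The mixed term is odd in $s$, and
$$
\int_\R\frac{ds}{(1+s^2)^2}=\int_\R\frac{s^2\,ds}{(1+s^2)^2}=\frac\pi2 .
$$
Therefore
$$
\int_\R\big(|\gh w^t|^2+(\partial_zw^t)^2\big)\,dt
=\frac1{2\pi}\Big(\frac{|\gh h|^2}{a\rho}+\frac{\rho\,|\gh a|^2}{a}+\frac a\rho\Big)\le\frac a{\pi\rho}+C .
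$$
Outside $M\times[0,\sigma)$, the full gradient of $u^t$ is bounded uniformly in $\eps$ and $t\in[0,1]$, because $\rho\ge\sigma$ there. By H1 and Proposition \ref{collar} we obtain
\begin{equation}\label{dirichlet}
\int_0^1\!\!\int_\Omega f(y,Du^t)\,dy\,dt\le\frac{1+\eta}{\pi(1-2\eta)^2}\,\log\Big(1+\frac\sigma\delta\Big)\int_Ma\,dv_\theta+C .
\end{equation}

\smallskip
\emph{Step 3: The potential term.} Let $\ell:=\delta\cot(\pi\eta)\max_Ma$. The trace of $u^t$ takes values in $[0,1]$, and
\begin{equation}\label{trace}
\Tr u^t=1\ \text{ where }h\ge t+\ell,\qquad \Tr u^t=0\ \text{ where }h\le t-\ell .
\end{equation}
So, for fixed $x$, the function $t\mapsto V(\Tr u^t(x))$ vanishes outside an interval of length $2\ell$. Hence
\begin{equation}\label{potential}
\lambda_\eps\int_0^1\!\!\int_MV(\Tr u^t)\,dv_\theta\,dt\le2\ell\lambda_\eps|M|\max_{[0,1]}V\le C\eps .
\end{equation}

\smallskip
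\emph{Step 4: Conclusion.} Choose $t_\eps\in[\eta,1-\eta]$ at which $F_\eps(u^t)$ does not exceed its mean over this interval, and put $u_{\eps,\eta}:=u^{t_\eps}$. Since $\eps\log(1+\sigma/\delta)\to\kappa$, the estimates \eqref{ha}, \eqref{dirichlet} and \eqref{potential} give
$$
\limsup_{\eps\to0}F_\eps(u_{\eps,\eta})\le\frac{1+\eta}{(1-2\eta)^3}\,\mathbf c\,\big(\|S_v\|_\theta+\eta\big).
$$
For small $\eps$ we have $\ell\le\eta/2$, and then \eqref{trace} shows that $\Tr u_{\eps,\eta}=v$ wherever $|h-v|<\eta/2$. By \eqref{ha} and Chebyshev's inequality,
$$
\|\Tr u_{\eps,\eta}-v\|_1\le\big|\{|h-v|\ge\eta/2\}\big|\le2\eta .
$$
Finally, let $u_\eps:=u_{\eps,\eta(\eps)}$, where $\eta(\eps)\to0$ slowly enough. Then $\Tr u_\eps\to v$ in $L^1(M)$ and $\limsup_{\eps\to0}F_\eps(u_\eps)\le F(v)$. By ii), $F_\eps(u_\eps)\to F(v)$. This completes the proof of Theorem \ref{main}.\qed

\section{Appendix: The Rellich theorem and the Poincar\'e inequality}

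We prove Proposition \ref{RP} by the usual argument with translations, a version of which also appears in \cite[Section 4.1]{CFG}.

\begin{proof}[Proof of a)]
By density, a partition of unity and Darboux's theorem, it suffices to consider smooth functions $h$ supported in a fixed compact subset of the Heisenberg group $\mathbb H^n=\R^{2n+1}$, with
$$
\|h\|_p+\sum_{j=1}^{2n}\|Y_jh\|_p\le1 .
$$
Here $Y_1,\dots,Y_{2n}$ are the standard left invariant horizontal fields, and the norms refer to Lebesgue measure, which is invariant under left and right translations. Integration along the flow of $Y_j$ gives
$$
\|h(\,\cdot\,\exp(sY_j))-h\|_p\le|s| .
$$
Let $q\in\mathbb H^n$ have Euclidean norm $|q|\le1$. It differs from $\exp(q_1Y_1)\cdots\exp(q_{2n}Y_{2n})$ by a central element of size $O(|q|)$. That element is a group commutator of $\exp(\pm sY_1)$ and $\exp(sY_{n+1})$, with $s=O(|q|^{1/2})$. Thus $q$ is a product of $2n+4$ horizontal factors, and the triangle inequality gives
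$$
\|h(\,\cdot\,q)-h\|_p\le C|q|^{1/2}.
$$
Let $\psi_r$ be a smooth probability density supported in $\{|q|\le r\}$, where $r\le1$, and put
$$
h_r(x):=\int h(xq)\,\psi_r(q)\,dq=\int h(q)\,\psi_r(x^{-1}q)\,dq .
$$
Then $\|h_r-h\|_p\le Cr^{1/2}$. For fixed $r$, the functions $h_r$ are bounded in $C^1$ and supported in a common compact set, so they are pre-compact in $L^p$ by the Arzel\`a--Ascoli theorem. Hence the original family is totally bounded in $L^p$.
\end{proof}

\begin{proof}[Proof of b)]
If the inequality fails, there are $h_k$ with $\bar h_k=0$, $\|h_k\|_2=1$ and $\|\gh h_k\|_2\to0$. By a), a subsequence converges in $L^2(M)$ to some $h$ with $\bar h=0$ and $\|h\|_2=1$. As a distribution, $h$ is annihilated by all smooth sections of $\ker\theta$, and hence by their brackets. These fields span $TM$ because $\theta$ is a contact form. Since $M$ is connected, $h$ is constant, which is a contradiction.
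\end{proof}

\end{document}
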